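\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Typ}{Typ}

\begin{document}

\title[Refinement monoids and amenable groupoids]{Refinement monoids and amenable ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of the type semigroup on second countable amenable ample groupoids, not necessarily Hausdorff. It consists exactly of the countable, conical, almost unperforated refinement monoids. The main step is to construct an amenable groupoid for each such monoid, with no assumption of finite generation, simplicity or divisibility.
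\end{abstract}

\maketitle

\section*{Introduction.}

The type semigroup $\Typ(\G)$ of an ample groupoid $\G$ records which compact open sets of units are equidecomposable. It is a conical refinement monoid. Building on work of Dobbertin \cite{Dob}, Wehrung \cite{Weh17} proved that every countable conical refinement monoid is a type semigroup. His construction gives no control on amenability, and this leaves the following realization problem: \emph{which monoids are type semigroups of amenable ample groupoids?}

Partial answers are known in both directions. Countable dimension monoids come from AF groupoids, by \cite{EHS}. Ara, Bosa, Pardo and Sims \cite{ABPS} realized every finitely generated conical refinement monoid by an amenable Hausdorff groupoid. All these monoids are tame in the sense of \cite{AG}, and hence unperforated. As for obstructions, Glasner and Liu \cite{GL} recently proved the implication
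\begin{equation}\tag{T}\label{T}
3x\le 2y\ \Longrightarrow\ x\le y
\end{equation}
for type semigroups of actions of amenable groups. They deduced almost unperforation for minimal Cantor actions, and left the non-minimal case undecided. Elek and Tim\'ar \cite{ET} carried their method over to minimal principal amenable groupoids.

We solve the problem as follows (Theorem \ref{thm:main}).

\begin{theorem*}
For a commutative monoid $M$, the following are equivalent:
\begin{enumerate}
\item $M\cong\Typ(\G)$ for a second countable amenable ample groupoid $\G$.
\item $M$ is a countable conical refinement monoid satisfying \eqref{T}.
\item $M$ is a countable, conical, almost unperforated refinement monoid.
\end{enumerate}
In this case $M$ is separative, and $\G$ can be taken to be a groupoid of germs.
\end{theorem*}

Throughout, an ample groupoid has a Hausdorff unit space but need not itself be Hausdorff. This is the generality that corresponds to the Boolean inverse semigroups of \cite{Weh17}. We do not decide whether the groupoid in (1) can always be chosen Hausdorff.

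The principal part of the theorem is the realization (3)$\Rightarrow$(1). It applies to wild monoids, to monoids with torsion in their Grothendieck group, and to monoids in which finite, paradoxical and indivisible behaviour are mixed in an arbitrary lattice of ideals. We impose the relations of $M$ by a single partial homeomorphism, defined by successive approximation. At each stage most of it is placed inside a finite equivalence relation, and the rest is led through long disjoint chains. Cutting these chains at any given position leaves a groupoid generated by a function and some commuting germs, and averaging over the position gives amenability.

The other implications have two consequences worth recording. The type semigroup of any action of a countable amenable group on a second countable, locally compact, zero-dimensional Hausdorff space is almost unperforated and separative. Also, the class of monoids in the theorem is described, among countable monoids, by finitely many first-order axioms.

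Section 1 collects what we need about monoids, groupoids and towers. Section 2 contains the proof of the theorem, with one subsection for each of the three non-trivial implications.

\section{Preliminaries}

\subsection{Commutative monoids.}
Monoids are commutative and carry the algebraic pre-order: $x\le y$ if $x+z=y$ for some $z$. A monoid is \emph{conical} if $x+y=0$ forces $x=y=0$. It is a \emph{refinement monoid} if, whenever $a_1+a_2=b_1+b_2$, there are $z_{ij}$ with $a_i=z_{i1}+z_{i2}$ and $b_j=z_{1j}+z_{2j}$. It is \emph{almost unperforated} if $(n+1)x\le ny$ for some $n\ge1$ implies $x\le y$; thus \eqref{T} is the case $n=2$. It is \emph{separative} if $a+2c=b+2c$ implies $a+c=b+c$ (see \cite[Lemma 2.1]{AGOP} for other forms of this condition).

Applying \eqref{T} $k$ times, and using $k\le 2^k$, we see that a monoid with \eqref{T} satisfies
\begin{equation}\label{eq:iter}
3^kx\le ky\ \Longrightarrow\ x\le y\qquad(k\ge1).
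\end{equation}

The next lemma is well known; compare \cite{Weh92}.

\begin{lemma}\label{lem:line}
Let $a+c=b+c$ in a refinement monoid, and let $n\ge1$. Then there are $d,a',b'$ with
$$a=d+a',\quad b=d+b',\quad a'+c=b'+c,\quad na'\le c,\quad nb'\le c.$$
\end{lemma}

\begin{proof}
Put $(a_0,b_0,c_0)=(a,b,c)$. Refining $a_j+c_j=b_j+c_j$ gives
$$a_j=d_{j+1}+a_{j+1},\quad b_j=d_{j+1}+b_{j+1},\quad c_j=a_{j+1}+c_{j+1}=b_{j+1}+c_{j+1},$$
so the process can be repeated. We get $c=a_1+\dots+a_n+c_n\ge na_n$, and likewise $c\ge nb_n$. Take $a'=a_n$, $b'=b_n$ and $d=d_1+\dots+d_n$.
\end{proof}

\subsection{Ample groupoids.}
An \emph{ample groupoid} is an \'etale groupoid $\G$ whose unit space $X$ is locally compact, Hausdorff and zero-dimensional. All our groupoids are second countable. We write $s,r$ for the source and range maps, and $\G_x=s^{-1}(x)$. For a bisection $V$ and $x\in s(V)$, we denote by $Vx$ the arrow of $V$ with source $x$. Since $X$ is open in $\G$, two continuous local sections of $s$ that agree at a point agree near that point.

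The \emph{type semigroup} $\Typ(\G)$ is the monoid generated by symbols $[U]$, for $U\subseteq X$ compact open, subject to $[\emptyset]=0$, $[U\sqcup U']=[U]+[U']$, and $[s(V)]=[r(V)]$ for compact open bisections $V$. Equivalently, it is the monoid of equidecomposability classes of compact open subsets of $X\times\N$, the unit space of the stabilization $\G\times(\N\times\N)$. It is a countable conical refinement monoid. See \cite[Section 7]{ABPS} and \cite{Weh17} for these facts.

\begin{definition}\label{def:amenable}
The groupoid $\G$ is \emph{amenable} if there is a sequence of Borel families $m_n=(m_n^x)_{x\in X}$, with $m^x_n$ a probability measure on $\G_x$, such that
$$\|m_n^{r(g)}g-m_n^{s(g)}\|_1\longrightarrow0\qquad\text{for every }g\in\G.$$
For a single family $m$, we call $\|m^{r(g)}g-m^{s(g)}\|_1$ its \emph{defect} at $g$.
\end{definition}

This is Borel amenability in the sense of Renault, who showed that it agrees with topological amenability \cite{Ren}. Note that the defect is subadditive under products of arrows and unchanged under inversion. We need the following uniform version, which is proved by a convexity argument of the kind used in \cite{Ren}. Call a family \emph{simple} if it is a finite sum $m^x=\sum_l f_l(x)\delta_{V_lx}$, where the $V_l$ are compact open bisections and $f_l\ge0$ is locally constant and vanishes off $s(V_l)$.

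\begin{lemma}\label{lem:uniform}
Let $\G$ be an amenable ample groupoid with compact unit space $X$. Given compact open bisections $W_1,\dots,W_q$ and $\varepsilon>0$, there is a simple family of probability measures whose defect is less than $\varepsilon$ on $W_1\cup\dots\cup W_q$.
\end{lemma}

\begin{proof}
Let $e_m(x)$ be the sum of the defects of $m$ at those arrows $W_jx$ that are defined. It is convex in $m$. If $m$ is simple, then $e_m$ is upper semicontinuous: near a given point the weights are constant, and arrows that coincide at the point continue to coincide.

The set $\mathcal C$ of continuous functions that dominate $e_m$ for some simple $m$ is convex. Suppose that it contains no function that is everywhere less than $\varepsilon$. By the Hahn--Banach theorem there is a probability measure $\lambda$ on $X$ with $\int f\,d\lambda\ge\varepsilon$ for all $f\in\mathcal C$. By upper semicontinuity, $\int e_m\,d\lambda\ge\varepsilon$ for all simple $m$.

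On the other hand, $\int e_{m_n}d\lambda\to0$ for the families in Definition \ref{def:amenable}, by dominated convergence. Each $m_n$ is a countable sum $\sum_l f_l(x)\delta_{V_lx}$ with Borel coefficients. Hence it can be approximated in mean by simple families, with respect to the sum of $\lambda$ and its translates by the $W_j$. This gives a simple $m$ with $\int e_m\,d\lambda<\varepsilon$, a contradiction.
\end{proof}

\subsection{Measures and towers.}\label{sub:towers}
Let $M$ be a countable conical refinement monoid. By \cite[Theorem 4.8.9]{Weh17} (see also \cite[Theorem 4.26]{Ara}), $M$ is the type semigroup of an action of a group on a Boolean ring, and both may be taken countable. Let $X_0$ be the Stone space of this ring, put $X=X_0\times\N$, and let $\mu(U)\in M$ be the type of a compact open set $U\subseteq X$. A \emph{congruence} will mean any homeomorphism between compact open subsets of $X$ that preserves the value of $\mu$ on all compact open subsets. We forget the group and keep only the following properties.
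\begin{itemize}
\item[(M1)] $\mu$ is additive, and $\mu(U)=0$ exactly when $U=\emptyset$.
\item[(M2)] If $\mu(U)=a+b$, then $U=V\sqcup W$ with $\mu(V)=a$ and $\mu(W)=b$.
\item[(M3)] If $\mu(U)=\mu(V)$, there is a congruence from $U$ onto $V$.
\item[(M4)] Outside any compact set, $\mu$ takes every value in $M$.
\end{itemize}

A \emph{tower} is a finite list of disjoint compact open sets, its \emph{levels}, together with a congruence from the first level, the \emph{base}, onto each of the others. Composing these and their inverses gives the \emph{tower maps} between any two levels. A partition of a compact open set $Y$ into finitely many towers defines an equivalence relation $\R$ on $Y$ with finite classes. Such a relation will be called \emph{elementary}, and $\R(U)$ will denote the saturation of $U\subseteq Y$.

Subdividing the bases, we can make any finitely many compact open subsets of $Y$ into unions of levels. We use this without comment to make choices class by class in a locally constant way. It also shows that $\mu(U)\le n\mu(V)$ if $|U\cap z|\le n|V\cap z|$ for every class $z$, and that $\mu(U)=\mu(V)$ if $|U\cap z|=|V\cap z|$ for every $z$. A continuous map with open domain and graph contained in $\R$ is locally a tower map.

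\begin{definition}
A \emph{block} for $\R$ is a triple $(P,Q,\theta)$, where $P,Q\subseteq Y$ are disjoint compact open sets with $\mu(P)=\mu(Q)$, and $\theta\colon C\to Q$ is a continuous injection, defined on a compact open set $C\subseteq P$, whose graph lies in $\R$. The pairs $(p,\theta p)$, $p\in C$, are the \emph{links} of the block. Any of these sets may be empty.
\end{definition}

\section{Amenable groupoids and their type semigroups.}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
For a commutative monoid $M$, the following are equivalent:
\begin{enumerate}
\item $M\cong\Typ(\G)$ for a second countable amenable ample groupoid $\G$.
\item $M$ is a countable conical refinement monoid satisfying \eqref{T}.
\item $M$ is a countable, conical, almost unperforated refinement monoid.
\end{enumerate}
In this case $M$ is separative, and $\G$ can be taken to be a groupoid of germs.
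\end{theorem}

The implication (3)$\Rightarrow$(2) is trivial. We first prove separativity (Lemma \ref{lem:sep}) and (2)$\Rightarrow$(3) (Proposition \ref{prop:au}). Then we prove (1)$\Rightarrow$(2) (Proposition \ref{prop:T}), and finally (2)$\Rightarrow$(1) (Theorem \ref{thm:realize}).

\subsection{Refinement monoids satisfying (T).}

Chen \cite{Chen} showed that unperforated refinement monoids are separative. Condition \eqref{T} is enough for this.

\begin{lemma}\label{lem:sep}
A refinement monoid satisfying \eqref{T} is separative. Consequently, if $a+c=b+c$ and $c\le nc'$ for some $n$, then $a+c'=b+c'$.
\end{lemma}

\begin{proof}
Let $a+2c=b+2c$. We claim that there is $e$ with $3e\le c$ and $a+c+e=b+c+e$. Apply Lemma \ref{lem:line} to $(a+c)+c=(b+c)+c$. It gives $a+c=d+e$ and $b+c=d+e'$, with $e+c=e'+c$ and $3e\le c$. Then
$$a+c+e=a+c+e'=d+e+e'=b+c+e,$$
as claimed.

Write $c=c_0+3e$, so that $(a+c_0)+4e=(b+c_0)+4e$. The claim, with $2e$ in place of $c$, gives $f$ with $3f\le2e$ and $a+c_0+2e+f=b+c_0+2e+f$. By \eqref{T} we have $f\le e$, and so $a+c=b+c$. For the last assertion, apply separativity repeatedly to $a+2^nc'=b+2^nc'$.
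\end{proof}

For the rest of this subsection, $M$ is a countable conical refinement monoid satisfying \eqref{T}, and $(X,\mu)$ is as in Subsection \ref{sub:towers}. The next lemma says that links can be made to cover most of a block. It is essential that the bound on the classes does not depend on $N$.

\begin{lemma}\label{lem:cluster}
Let $\R$ be an elementary relation on $Y$ whose classes have at most $L$ points, let $(P,Q,\theta)$ be a block for $\R$, and let $N\ge1$. Then there are an elementary relation $\R'\supseteq\R$ on $Y$ whose classes have at most $3L^2$ points, and a block $(P,Q,\theta')$ for $\R'$, such that $\theta'$ extends $\theta$ and its domain $C'$ satisfies
$$N\mu(P\setminus C')\le\mu(C').$$
\end{lemma}

\begin{proof}
Let $C$ be the domain of $\theta$. The \emph{charge} of a finite set $z\subseteq Y$ is
$$|z\cap(P\setminus C)|-|z\cap(Q\setminus\theta C)|.$$
Put $T=3^{2L+1}N$. We build elementary relations $\R=\R_0\subseteq\dots\subseteq\R_T$, all of whose classes have charge in $[-L,L]$, and blocks $(P,Q,\theta_t)$ for $\R_t$, each $\theta_t$ extending $\theta$ and its predecessors. Let $C_t$ be the domain of $\theta_t$, and put $A_t=P\setminus C_t$ and $B_t=Q\setminus\theta_tC_t$. We always add as many links as possible, so that no $\R_t$-class meets both $A_t$ and $B_t$. Thus a class contains at most $L$ points of $A_t\cup B_t$. This prescription gives $\theta_0$.

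Suppose that $\R_t$ and $\theta_t$ are given. Since $\mu(A_t)+\mu(C_t)=\mu(B_t)+\mu(C_t)$, Lemma \ref{lem:line} yields a partition $A_t=D_t\sqcup E_t$ and a congruence $f$ from $D_t$ onto a subset of $B_t$, with $3^T\mu(E_t)\le\mu(C_t)$.

There is a compact open set $W_t\subseteq D_t$ that is maximal subject to $W_t$ and $f(W_t)$ each meeting every class at most once. To find it, partition $D_t$ into finitely many compact open pieces, each lying in one level and mapped by $f$ into one level, and add the admissible points of these pieces in turn. By maximality,
$$D_t\subseteq\bigl(A_t\cap\R_t(W_t)\bigr)\cup f^{-1}\bigl(B_t\cap\R_t(fW_t)\bigr),$$
so $\mu(D_t)\le2L\mu(W_t)$. For each $w\in W_t$, merge the class of $w$, which has positive charge, with the class of $f(w)$, which has negative charge. Each class takes part in at most one merger. The resulting relation $\R_{t+1}$ is therefore elementary, and its charges lie in $[-L,L]$. Extend $\theta_t$ by $f$ on $W_t$, and then as far as possible, to get $\theta_{t+1}$.

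For $t<T$ we have $\mu(A_T)\le2L\mu(W_t)+\mu(E_t)$, and the $W_t$ are disjoint subsets of $C_T$. Moreover $3^T\sum_{t<T}\mu(E_t)\le T\mu(C_T)$, whence $\sum_{t<T}\mu(E_t)\le\mu(C_T)$ by \eqref{eq:iter}. Summing over $t$ gives $T\mu(A_T)\le(2L+1)\mu(C_T)$. By \eqref{eq:iter} again, $N\mu(A_T)\le\mu(C_T)$.

It remains to cut down the classes. An $\R_T$-class is a union of $\R$-classes whose charges, and whose total charge, lie in $[-L,L]$. These can be ordered so that all partial sums of charges lie in $[-L,L]$: whenever possible, choose a term whose sign is opposite to that of the current sum. If there are more than $2L+1$ terms, two partial sums coincide, and we can split off a proper subfamily of charge zero. Repeating this, we obtain an elementary relation $\R'$ between $\R$ and $\R_T$. Its classes have at most $(2L+1)L\le3L^2$ points, and each $\R_T$-class contains at most one $\R'$-class of nonzero charge. Let $\theta'$ extend $\theta$ by as many links for $\R'$ as possible. Then $C'$ and $C_T$ have the same number of points in each $\R_T$-class. Hence $\mu(C')=\mu(C_T)$ and $\mu(P\setminus C')=\mu(A_T)$.
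\end{proof}

\begin{proposition}\label{prop:au}
A countable conical refinement monoid satisfying \eqref{T} is almost unperforated.
\end{proposition}

\begin{proof}
Let $(n+1)a+c=nb$. Take three disjoint towers, with $n+1$, $1$ and $n$ levels, whose bases have types $a$, $c$ and $b$. Let $U$ and $V$ be the bases of the first and the third. Let $P$ be the union of the first two towers, and $Q$ the third. Apply Lemma \ref{lem:cluster} to the block $(P,Q,\emptyset)$, with $N=3^{H^2}$, where $H=3(n+1)^2$.

Let $U'=U\cap\R'(P\setminus C')$. Let $W\subseteq V$ be a compact open set containing exactly one point of each $\R'$-class that meets $V$. A class $z$ that misses $P\setminus C'$ meets $V$ and satisfies $(n+1)|z\cap U|\le n|z\cap V|$, so $|z\cap U|<|z\cap V|$. Therefore $\mu(U\setminus U')\le\mu(V\setminus W)$. Every class that meets $C'$ also meets $W$, and so
$$N\mu(U')\le NH\mu(P\setminus C')\le H\mu(C')\le H^2\mu(W).$$
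By \eqref{eq:iter}, $\mu(U')\le\mu(W)$. Adding the two inequalities gives $a\le b$.
\end{proof}

\subsection{The type semigroup of an amenable groupoid.}

Condition \eqref{T} was singled out by Glasner and Liu \cite{GL}. We give a direct proof of it for arbitrary amenable ample groupoids. It amounts to orienting a cubic graph without sinks. Orienting towards a cycle, where there is one, is a familiar device in distributed algorithms \cite{GS}. Amenability takes care of the components that are trees.

\begin{proposition}\label{prop:T}
If $\G$ is an amenable ample groupoid, then $\Typ(\G)$ satisfies \eqref{T}.
\end{proposition}

\begin{proof}
The stabilization of $\G$ is amenable and has the same type semigroup. So we may assume that $3[A]\le2[B]$ for compact open sets of units $A$ and $B$. Call the elements of $E=A\times\{1,2,3\}$ \emph{half-edges}, and let $\pi\colon E\to A$ be the projection. There are a homeomorphism $f$ of $E$ onto a compact open subset of $B\times\{1,2\}$ and a continuous map $\gamma\colon E\to\G$ such that $\gamma(h)$ goes from $\pi(h)$ to the first coordinate of $f(h)$.

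Say that $h$ is \emph{paired} if there is $\ol h\ne h$ such that $f(h)$ and $f(\ol h)$ have the same first coordinate. The paired half-edges form a compact open set, on which $h\mapsto\ol h$ is a continuous involution. For $S\subseteq E$, let $\ol S$ be the set of partners of the paired elements of $S$. A \emph{selection} is a compact open set $S\subseteq E$ with $S\cap\ol S=\emptyset$. It suffices to find a selection with $\pi(S)=A$. Indeed, after shrinking $S$ so that $\pi$ is bijective on it, $\gamma(S)$ is a bisection from $A$ into $B$.

Call a selection \emph{closed} if $\pi(\ol S)\subseteq\pi(S)$. If $S$ is a closed selection and $S'$ is any selection, then
\begin{equation}\label{eq:glue}
S\cup\bigl(S'\setminus\pi^{-1}\pi(S)\bigr)
\end{equation}
is a selection that projects onto $\pi(S)\cup\pi(S')$.

A \emph{reduced walk} from $\pi(h_1)$ is a sequence $h_1,\dots,h_\ell$ of paired half-edges with $\pi(h_{l+1})=\pi(\ol h_l)$ and $h_{l+1}\ne\ol h_l$. We also allow an empty walk at each point. The \emph{arrow} of the walk is $g(h_\ell)\cdots g(h_1)$, where $g(h)=\gamma(\ol h)^{-1}\gamma(h)$. Let $A_0$ be the set of points from which there is either a nonempty reduced walk whose arrow is a unit, or a reduced walk ending at a point with an unpaired half-edge. This set is open. Its complement $A_\infty$ in $A$ is compact, and walks starting in $A_\infty$ stay there.

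\emph{Step 1. Every $x\in A_0$ lies in the projection of a closed selection.} Let $h_1,\dots,h_\ell$ be the sequence witnessing $x\in A_0$, with the unpaired half-edge appended as the last term in the second case. As $x$ varies in a small compact open neighbourhood, this sequence varies continuously among sequences of the same kind. Its $l$-th term ranges over a compact open set $E_l$, and we may assume that $\ol E_l$ is disjoint from $E_l$ and, for $l<\ell$, from $E_{l+1}$. We have $\pi(\ol E_l)=\pi(E_{l+1})$ for $l<\ell$, and $\pi(\ol E_\ell)\subseteq\pi(E_1)$. Put
$$S=\bigcup_{l=1}^{\ell}S_l,\qquad S_l=E_l\setminus\pi^{-1}\pi(E_1\cup\dots\cup E_{l-1}).$$
Then $x\in\pi(S)$ and $\pi(\ol S)\subseteq\pi(S)$. Suppose that $h\in S_i$ and $\ol h\in S_j$, with $i\le j$. Since $\pi(\ol h)\in\pi(\ol E_i)$, the definition of $S_j$ forces $j\le i+1$. But $\ol h\in\ol E_i\cap E_j$, which is then empty. So $S$ is a closed selection.

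\emph{Step 2. Some selection projects onto a set containing $A_\infty$.} The reduced walks in $A_\infty$ form an ample groupoid $\F$ under concatenation and reduction. By the definition of $A_\infty$, taking arrows identifies $\F$ with a Borel subgroupoid of $\G$.

The groupoid $\F$ is amenable. To see this, cover $\G$ by a sequence of open bisections. For $g\in\G$ with $s(g)\in A_\infty$, let $g_0$ be the element of the coset $g\F$ that lies in the first bisection meeting this coset. The Borel map $\kappa(g)=g_0^{-1}g$ sends $\G_x$ to $\F_x$, and $\kappa(gw)=\kappa(g)w$ for $w\in\F$. Pushing measures forward by $\kappa$ does not increase their defect on $\F$.

By Lemma \ref{lem:uniform}, $\F$ has a simple family $m$ with defect less than $1/3$ on all walks of length one. For $h\in\pi^{-1}(A_\infty)$, let $p(h)$ be the $m^{\pi(h)}$-measure of the set of walks beginning with $h$. The function $p$ is locally constant, and its values at the three half-edges of a point add up to at most $1$. Prefixing $h$ maps the walks from $\pi(\ol h)$ that do not begin with $\ol h$ onto the walks that begin with $h$. Hence $p(h)+p(\ol h)>2/3$. It follows that $S_\infty=\{h:p(h)\le1/3\}$ projects onto $A_\infty$ and is disjoint from $\ol S_\infty$. Choose a compact open set $S'\subseteq E$ whose intersection with $\pi^{-1}(A_\infty)$ is $S_\infty$. Then $S'\setminus\ol{S'}$ is a selection containing $S_\infty$.

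The points not covered in Step 2 form a compact subset of $A_0$. They are covered by finitely many closed selections from Step 1, which we add one at a time by \eqref{eq:glue}.
\end{proof}

\subsection{Realizing almost unperforated refinement monoids.}

Fix a countable conical refinement monoid $M$ satisfying \eqref{T}, and let $(X,\mu)$ be as in Subsection \ref{sub:towers}. We shall construct a partial homeomorphism $\varphi$ of $X$ by approximation. A block $(P,Q,\theta)$ will stand for the requirement $\varphi(P)=Q$, with $\theta p$ as a provisional value of $\varphi(p)$.

\begin{definition}\label{def:scheme}
A \emph{scheme} consists of an elementary relation $\R$ on a compact open set $Y$, and finitely many blocks $(P_i,Q_i,\theta_i)$ for $\R$, with all the sets $P_i,Q_i$ pairwise disjoint. We write $C_i$ for the domain of $\theta_i$. The following \emph{moves} are allowed, provided that the result is again a scheme.
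\begin{itemize}
\item[(a)] Enlarge $Y$ and $\R$, and extend the maps $\theta_i$. New blocks may be placed in the new part of $Y$.
\item[(b)] \emph{Split} a block into finitely many blocks, by partitioning its two sets. Each link must become a link of one of the new blocks.
\item[(c)] \emph{Fix} a compact open set of links. For each such link $(p,q)$ we declare that $\varphi(p)=q$, and delete $p$ and $q$ from their block.
\item[(d)] \emph{Open} a compact open set of links, each of which is the only link of the scheme in its $\R$-class. Such a pair ceases to be a link, but its two points remain in their block.
\end{itemize}
A scheme is \emph{reduced} if each class contains at most one link of each block.
\end{definition}

By Lemma \ref{lem:sep}, the links of the $i$-th block outside a compact open set $C_i'\subseteq C_i$ can be fixed whenever $\mu(C_i)\le n\mu(C_i')$ for some $n$. In particular, a scheme whose classes have at most $H$ points can be made reduced by fixing links, and the new domains satisfy $\mu(C_i)\le H\mu(C_i')$.

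\begin{lemma}\label{lem:open}
Consider a reduced scheme with $k$ blocks. Let $T\subseteq C_i$ be compact open, and let $x\in M$ satisfy $(2^k+1)x\le\mu(T)$. Then there is a compact open set $F\subseteq T$, with $\mu(F)=x\le\mu(T\setminus F)$, such that we can fix all other links in $\R(F)$ and then open the links on $F$. The new domains satisfy $\mu(C_j)\le2\mu(C_j')$ for all $j$.
\end{lemma}

\begin{proof}
The \emph{pattern} of a point of $T$ is the set of indices $j$ such that its class meets $C_j$. Choose a set $V$ of type $x$, and congruences $f_0,\dots,f_{2^k}$ from $V$ onto disjoint subsets of $T$. Partition $V$ into compact open pieces on which the patterns of all the points $f_l(v)$ are constant. For each piece $V'$ choose $l\ne l'$ giving the same pattern. Let $F$ be the union of the sets $f_l(V')$, and $F^*$ the union of the sets $f_{l'}(V')$.

As the scheme is reduced, $\R(F)$ and $\R(F^*)$ are disjoint, and
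$$\mu(C_j\cap\R(F))=\mu(C_j\cap\R(F^*))\qquad\text{for all }j.$$
Thus $C_j'=C_j\setminus\R(F)$ satisfies $\mu(C_j)\le2\mu(C_j')$, and the moves are allowed.
\end{proof}

The next lemma will make the approximation converge.

\begin{lemma}\label{lem:fine}
Let $U\subseteq X$ be compact open. Finitely many moves turn any scheme into one in which each $P_i$ and each $Q_i$ is contained in $U$ or disjoint from $U$.
\end{lemma}

\begin{proof}
Make the scheme reduced. Take a block $(P,Q,\theta)$. The domain of $\theta$ is partitioned into four sets according to whether $p\in U$ and whether $\theta p\in U$. Let $T$ be one of them, and put $t=\mu(T)$. Lemma \ref{lem:line} gives
$$\mu(P\setminus T)=d+a,\qquad\mu(Q\setminus\theta T)=d+b,\qquad a+t=b+t,$$
with $3(2^k+1)(a+b)\le2t$, where $k$ is the current number of blocks. By \eqref{T} and Lemma \ref{lem:open}, we can open the links on a set $F=F_a\sqcup F_b\subseteq T$ with $\mu(F_a)=a$, $\mu(F_b)=b$ and $t\le2\mu(T\setminus F)$. Now split the block into
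$$\bigl(T\setminus F_b,\ \theta(T\setminus F_a)\bigr)\qquad\text{and}\qquad\bigl((P\setminus T)\cup F_b,\ (Q\setminus\theta T)\cup\theta F_a\bigr),$$
each with the links that it contains. The first two sets have types $a+\mu(T\setminus F)$ and $b+\mu(T\setminus F)$, which are equal by Lemma \ref{lem:sep}. The last two both have type $d+a+b$.

The first block has the required property, and keeps it when links are fixed later. The scheme is still reduced. We repeat the operation on the second block for the other three sets, and then do the same for the other original blocks. After this, every block that lacks the required property has no links. We split each such block using refinement and (M2).
\end{proof}

The next lemma will give amenability.

\begin{lemma}\label{lem:chains}
Let $n\ge1$. Finitely many moves turn any scheme with $k$ blocks into a scheme of the following form. For each $i\le k$ there are $n$ blocks without links,
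$$(F_{i,0},F'_{i,1}),\ (F_{i,1},F'_{i,2}),\ \dots,\ (F_{i,n-1},F'_{i,n}),$$
and one further block $(F_{i,n}\sqcup C_i,\ B_i\sqcup\theta_iC_i,\ \theta_i)$. These are all the blocks, the scheme is reduced, and:
\begin{enumerate}
\item for $1\le l\le n$, the sets $F_{i,l}$ and $F'_{i,l}$ meet the same classes, and meet each of them once;
\item the saturations $\R(F_{i,l})$, for $i\le k$ and $1\le l\le n$, are pairwise disjoint and contain no links.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cluster} to the blocks in turn, with the same parameter $N$. The classes then have at most $H$ points, where $H$ does not depend on $N$. So we may take $N=3^{2^kH}(2^k+1)n$. Make the scheme reduced, and put $F_{i,0}=P_i\setminus C_i$ and $B_i=Q_i\setminus\theta_iC_i$. We have $N\mu(F_{i,0})\le H\mu(C_i)$, and
\begin{equation}\label{eq:balance}
\mu(F_{i,0})+\mu(C_i)=\mu(B_i)+\mu(C_i).
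\end{equation}

For $i=1,\dots,k$ in turn, use Lemma \ref{lem:open} to open the links on a subset of $C_i$ of type $n\mu(F_{i,0})$. This is possible because the current $C_i$ satisfies $N\mu(F_{i,0})\le2^kH\mu(C_i)$, and hence $(2^k+1)n\mu(F_{i,0})\le\mu(C_i)$ by \eqref{eq:iter}. Partition the opened set into sets $F_{i,1},\dots,F_{i,n}$ of type $\mu(F_{i,0})$, and let $F'_{i,l}$ be the set of points to which $F_{i,l}$ was linked. Properties (1) and (2) hold because a class has no links left once one is opened in it.

By Lemma \ref{lem:sep}, equation \eqref{eq:balance} remains true for the final sets $C_i$. So the $i$-th block can be split as in the statement.
\end{proof}

\begin{theorem}\label{thm:realize}
Let $M$ be a countable conical refinement monoid satisfying \eqref{T}. Then there is a second countable amenable ample groupoid of germs $\G$ with $\Typ(\G)\cong M$.
\end{theorem}

\begin{proof}
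Enumerate the compact open subsets of $X$ as $U_1,U_2,\dots$, and the pairs of compact open sets of equal type as $(V_1,V_1'),(V_2,V_2'),\dots$. Start with the empty scheme. At stage $n$, do the following.
\begin{itemize}
\item Enlarge $Y$ to contain $V_n\cup V_n'$, the new points being singleton classes. Using (M3) and (M4), choose disjoint sets $P^n,Q^n$ outside $Y$ and congruences $V_n\to P^n$ and $V_n'\to Q^n$. Add each point of $P^n\cup Q^n$ to the class of its preimage, and add the block $(P^n,Q^n,\emptyset)$.
\item Apply Lemma \ref{lem:fine} for $U_1,\dots,U_n$.
\item Apply Lemma \ref{lem:chains} with parameter $n$.
\end{itemize}
Let $Y_n$ and $\R_n$ be the set and the relation at the end of stage $n$. Then $\bigcup_nY_n=X$.

\emph{The map $\varphi$.} Let $p\in P^n$. Either $\varphi(p)$ is declared at some time, or $p$ always lies in the first set of a block. In the latter case the second sets of these blocks are compact, decreasing and, by (M1), nonempty. For each $U_m$ they are eventually inside or outside $U_m$. Their intersection is therefore a single point, which we call $\varphi(p)$. The symmetric definition on $Q^n$ gives an inverse, so $\varphi(P)=Q$ for every block $(P,Q,\theta)$ that ever occurs.

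At a late stage, a given compact open subset $U$ of $P^n$ is a union of first sets of blocks and of a compact open set on which $\varphi$ has been declared. Hence $\varphi(U)$ is compact open and has the same type as $U$. So $\varphi\colon P^n\to Q^n$ is a congruence.

Call a link $(p,q)$ \emph{broken} if $\varphi(p)\ne q$. We claim:
\begin{equation}\label{eq:excl}
\text{at any time, each class contains at most one broken link.}
\end{equation}
A link that is fixed is not broken. Neither is one that remains a link forever, by the definition of $\varphi$. So every broken link is eventually opened. Now consider the links in one class at a given time. Classes only grow, so by Definition \ref{def:scheme}(d), when the first of these links is opened, all the others have been fixed. This proves \eqref{eq:excl}.

\emph{The groupoid.} Let $\G$ be the groupoid of germs of the pseudogroup generated by $\varphi$ and the tower maps of all the $\R_n$. It is ample and second countable. Its compact open bisections act by congruences, so $\mu$ induces a homomorphism $\Typ(\G)\to M$, which is onto by (M4). We have $[V_n]=[P^n]=[Q^n]=[V_n']$, so sets of equal type have equal classes. Together with (M4), this shows that each element of $\Typ(\G)$ is the class of a single compact open set. Hence the homomorphism is injective.

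\emph{Amenability.} Fix $n$, and use the notation of Lemma \ref{lem:chains} for the scheme at the end of stage $n$. Let $Z$ be the union of the bases of its towers. For $y\in Y_n$, let $b(y)$ be the point of $Z$ in the class of $y$, and let $t_y\in\G$ be the germ of the tower map from $y$ to $b(y)$. For $p\in D=P^1\cup\dots\cup P^n$, let $\varphi_p$ be the germ of $\varphi$ at $p$, and put
$$e(p)=t_{\varphi(p)}\,\varphi_p\,t_p^{-1}.$$
This is an arrow from $b(p)$ to $b(\varphi(p))$.

Fix also $j\in\{1,\dots,n\}$, the position at which the chains are cut. We assign to some points $z\in Z$ an arrow $\alpha(z)$ with source $z$ and range in $Z$:
\begin{itemize}
\item if the class of $z$ contains $q\in F'_{i,l}$ with $1\le l<j$, put $\alpha(z)=e(\varphi^{-1}(q))^{-1}$;
\item if it contains $p\in F_{i,l}$ with $j\le l\le n$, put $\alpha(z)=e(p)$;
\item if it contains a broken link $(p,q)$, put $\alpha(z)=e(p)$.
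\end{itemize}
By Lemma \ref{lem:chains} and \eqref{eq:excl}, at most one rule applies to $z$, and in only one way. The map $\alpha$ is Borel. Call $z$ a \emph{root} if no rule applies.

Let $p\in D\setminus\bigcup_iF_{i,j-1}$. We claim that one of the following holds:
\begin{itemize}
\item[(i)] $e(p)$ is a unit;
\item[(ii)] $e(p)=\alpha(z)^{\pm1}$ for some $z$;
\item[(iii)] $p$ belongs to a link and $b(p)$ is a root.
\end{itemize}
If $\varphi(p)$ has been declared by the end of stage $n$, then $\varphi$ is a tower map near $p$, and (i) holds. If $p$ lies in some $F_{i,l}$ with $l\ne j-1$, or in a broken link, then (ii) holds. In the remaining case $p$ lies in an unbroken link. If $b(p)$ is not a root, then another link in its class is broken. The corresponding link is then broken in all nearby classes. By \eqref{eq:excl}, the links at points near $p$ are unbroken, so (i) holds. This proves the claim.

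Let $z$ be a root, and let $p_1,\dots,p_d$ be the first points of the links in its class, ordered by block. The germs $e(p_1),\dots,e(p_d)$ are represented by local homeomorphisms of $Z$ fixing $z$. Each of them moves a point near $z$ exactly when the corresponding link in the class of that point is broken. By \eqref{eq:excl} they move disjoint sets near $z$, and so the germs commute.

We now define a probability measure $\nu_j^z$ on $\G_z$ for each $z\in Z$. If $z$ is a root, let $\nu_j^z$ be the distribution of
$$e(p_1)^{a_1}\cdots e(p_d)^{a_d},$$
where $a_1,\dots,a_d$ are independent and uniform in $\{0,\dots,n-1\}$. For general $z$, put $g_0=z$ and $g_{l+1}=\alpha(r(g_l))g_l$, for as long as this is defined. If the sequence stops at $g_l$, then $r(g_l)$ is a root, and we put $\nu_j^z=\nu_j^{r(g_l)}g_l$. If it never stops, we put $\nu_j^z=\frac1n\sum_{l<n}\delta_{g_l}$. Finally, put $\nu_j^y=\nu_j^{b(y)}t_y$ for $y\in Y_n$, and $\nu_j^y=\delta_y$ for $y\notin Y_n$.

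The family $\nu_j$ is Borel, and has defect $0$ at the germs of the tower maps of $\R_n$. Its defect is at most $2/n$ at every $\alpha(z)$ and, by commutativity, at every $e(p)$ as in (iii). By the claim, its defect at $\varphi_p$ is at most $2/n$ for all $p\in D\setminus\bigcup_iF_{i,j-1}$. Each $p\in D$ is excluded for at most one value of $j$, and a defect never exceeds $2$. Therefore the family
$$m_n=\frac1n\sum_{j=1}^n\nu_j$$
has defect at most $4/n$ at $\varphi_p$ for every $p\in P^1\cup\dots\cup P^n$. It has defect $0$ at the germs of the tower maps of $\R_1,\dots,\R_n$.

Any $g\in\G$ is a product of some number $\ell$ of germs of $\varphi^{\pm1}$ and of tower maps. For all large $n$, the defect of $m_n$ at $g$ is thus at most $4\ell/n$. Hence $\G$ is amenable.
\end{proof}

\end{document}
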